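\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmK}{Theorem K}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathrm{k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Gentle algebras with two cycles]{A short proof of the derived
classification of non degenerate gentle algebras with two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avella-Alaminos proved that non degenerate gentle algebras with two
cycles are classified under derived equivalence by the
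Avella-Alaminos--Geiss invariant. We give a short proof. Once gradings
are allowed, sliding one entry in the list of permitted threads always
gives a derived equivalence, and such slides lead to a normal form which
can be read off from the invariant. The proof needs no computer, no case
analysis of quivers and no surface model. It applies to any number $c$
of cycles when the invariant consists of $c+1$ pairs.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field and $A=\kk Q/\langle\cP\rangle$
a finite-dimensional gentle algebra, where $Q$ is connected and has at
least one arrow. The number of cycles of $Q$ is $c(Q)=\#Q_1-\#Q_0+1$.
We write $D^b(A)$ for the bounded derived category of finite-dimensional
left $A$-modules. Avella-Alaminos and Geiss \cite{AG} attached to $A$ a
derived invariant $\phi_A$. It is a finite unordered list of pairs of
natural numbers, and $\#\phi_A$ denotes its length, repetitions
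included. We prove the following two statements.

\begin{thmI}
If $A=\kk Q/\langle\cP\rangle$ is gentle, then $\#\phi_A=c(Q)+1-2g$ for
some integer $g\geq0$. In particular, $\#\phi_A$ is $1$ or $3$ when $Q$
has two cycles.
\end{thmI}

\begin{thmII}
Let $A=\kk Q/\langle\cP\rangle$ be a gentle algebra with
$\#\phi_A=c(Q)+1$, for instance one with two cycles and $\#\phi_A=3$.
A gentle algebra $B$ is derived equivalent to $A$ if and only if
$\phi_B=\phi_A$.
\end{thmII}

For two cycles these are Theorems I and II of Avella-Alaminos \cite{Av}.
The ``only if'' part of Theorem II is the invariance proved in
\cite{AG}, and we quote it, as \cite{Av} does. The problem is the
converse. In \cite{Av} it is solved by induction on the number of
vertices, starting from a computer calculation. Bobi\'nski and Malicki
\cite{BM} solve it by a long sequence of reductions using reflections.
Both proofs distinguish many shapes of quivers.

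For arbitrary $c(Q)$, Theorem II is the genus zero case of the
classification by surfaces with line fields. Lekili and Polishchuk
\cite{LP} approach it through the Fukaya categories of Haiden, Katzarkov
and Kontsevich \cite{HKK}. Amiot, Plamondon and Schroll \cite{APS} and
Opper \cite{Op} use the geometric model \cite{OPS} for the objects and
morphisms of $D^b(A)$. So the statements above are known, and our
contribution is the proof. For the converse, its only outside ingredient
is the standard Morita theory of differential graded (dg) algebras.

In \cite[Section 4]{Av} the elementary transformations are expressed
through a simpler move, which displaces one entry in the array of
permitted threads. A single such move need not preserve the derived
category of an ungraded algebra. It always does if the entries carry
degrees, and then the moves can be applied freely. We use them to collect
all the entries we can in one thread and to sort that thread. The derived
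equivalence is checked by one matrix calculation, in which loops and
multiple arrows need no separate treatment. The intermediate algebras are
graded, so we do not recover the refinements of \cite{Av,BM} on chains of
ungraded transformations.

Several ideas are borrowed. The arrays and the move come from \cite{Av}.
Arrays are the marked ribbon graphs of \cite{Sch,OPS}, and the reading of
$\phi_A$ from their faces appears in \cite{OPS,LP}, in graded form in
\cite{LP}. The matrix description of a gentle algebra is that of Burban
and Drozd \cite{BD}. Replacing a projective by the cone of an arrow is a
case of the change of arc system in \cite{HKK}. Related uses of gradings
are found in \cite{KY,JSW,So}. The sorting procedure is a form of the
classical normalization of a surface by handle slides.

Section \ref{prelim} introduces graded arrays and their faces. The normal
forms are given in Section \ref{normal} and the transformations in
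Section \ref{transf}. Section \ref{reduction} carries out the reduction,
and Section \ref{main} deduces Theorems I and II. The Appendix proves
that the transformations give derived equivalences.

\section{Preliminaries}\label{prelim}

Paths are composed from right to left. That $A=\kk Q/\langle\cP\rangle$
is \emph{gentle} means the following. At most two arrows start, and at
most two end, at each vertex. The set $\cP$ consists of paths of length
two. Each arrow $\beta$ has at most one continuation $\gamma\beta$ in
$\cP$ and at most one outside $\cP$, and likewise on the other side.

\subsection{Threads and arrays}

\begin{definition}
An \emph{array} is a finite non empty set $H$ of \emph{entries} together
with
\begin{enumerate}
\item a partition of $H$ into linearly ordered subsets, called
\emph{words};
\item an involution $h\mapsto\bar h$ without fixed points; we call
$\{h,\bar h\}$ a \emph{pair} and $\bar h$ the \emph{partner} of $h$;
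\item a \emph{degree} function $d\colon H\to\mathbb Z$.
\end{enumerate}
The graph whose vertices are the words and whose edges are the pairs is
required to be connected. We put
$c(H)=\#\{\text{pairs}\}-\#\{\text{words}\}+1$, and write $h<g$ if $h$
stands to the left of $g$ in the same word.
\end{definition}

Let $V$ be the graded vector space with basis $H$, where $h$ has degree
$d(h)$. Let $E_{gh}\in\End_\kk(V)$ be the matrix unit which sends $h$ to
$g$. The matrices
\[
E_{gh}\quad(h<g),\qquad\qquad
e_h=E_{hh}+E_{\bar h\bar h}\quad(\text{one for each pair})
\]
are a basis of a graded subalgebra $\Lambda(H)$ of $\End_\kk(V)$. We
regard it as a dg algebra with zero differential.

The \emph{permitted threads} of a gentle algebra $A$ are its maximal non
zero paths of positive length, together with certain trivial paths. There
is a trivial one at each vertex with at most one incoming and at most one
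outgoing arrow, unless these two arrows exist and form a relation. Write
each permitted thread as the word of the vertices it visits, in order. By
gentleness each vertex occurs exactly twice in total. Take the
occurrences as entries, pair the two occurrences of each vertex, and put
$d=0$. This defines an array $H_A$.

The arrows of $Q$ correspond to the couples of consecutive entries, and
the non zero paths of positive length to the couples $h<g$. Two such
paths have non zero product exactly when one starts at the entry where
the other ends. Also $\#Q_1=2\#Q_0-\#\{\text{words}\}$. Hence
\[
A\cong\Lambda(H_A)\qquad\text{and}\qquad c(Q)=c(H_A).
\]

\subsection{Faces}

For an entry $h$ of an array let $\nu(h)$ be the next entry of its word,
or the first one if $h$ is last. The \emph{faces} of $H$ are the cycles
of the permutation
\[
\psi(h)=\overline{\nu(h)}.
\]
The \emph{weight} of an entry is $w(h)=1+d(h)-d(\bar h)$, so that
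$w(h)+w(\bar h)=2$. For a face $F$ let $w(F)$ be the sum of the weights
of its entries, and $n(F)$ the number of its entries which are last in
their words. The \emph{type} of $F$ is
\[
(n(F),m(F)),\qquad\text{where } m(F)=w(F)-n(F).
\]
Summing over all faces gives
\begin{equation}\label{sum}
\sum_F\bigl(m(F)-n(F)\bigr)=\#H-2\#\{\text{words}\}=2c(H)-2 .
\end{equation}

We recall the algorithm for $\phi_A$ from \cite[Section 3]{AG}. The
\emph{forbidden threads} are the maximal paths in which every two
consecutive arrows form a relation. There is also a trivial one at each
vertex with at most one incoming and at most one outgoing arrow, unless
these two arrows exist and do not form a relation. A step starts at the
end of a permitted thread. It runs backwards along the forbidden thread
which arrives at that vertex through the other entry, and then takes the
permitted thread which leaves the vertex so reached through the other
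entry. (In \cite{AG} the two entries of a vertex are told apart by
signs.) If the initial thread first reappears after $n$ steps, and $m$
arrows have been run backwards, one records $(n,m)$. This is repeated
until all permitted threads are used. In addition, each oriented cycle of
length $m$ in which all consecutive arrows form relations contributes
$(0,m)$.

\begin{lemma}\label{phi}
The invariant $\phi_A$ is the list of the types of the faces of $H_A$.
\end{lemma}

\begin{proof}
Here $w(F)=\#F$ for each face. If $h$ is not last, let $\alpha_h$ be the
arrow from $h$ to $\nu(h)$. Each arrow is obtained once, and
$\alpha_g\alpha_h\in\cP$ if and only if $g=\psi(h)$. So the faces without
last entries are the oriented cycles in which all consecutive arrows form
relations. They contribute $(0,\#F)$.

Cut every other face $F$ after each of its last entries. In a resulting
piece $h_0,\dots,h_l$, the entry $h_l$ is last in its word and $\bar h_0$
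is first in its word. These pieces are the forbidden threads
$\alpha_{h_{l-1}}\cdots\alpha_{h_0}$, trivial when $l=0$. A step of the
algorithm leads from the word ending in $h_l$, along these $l$ arrows, to
the word beginning with $\bar h_0$. The last entry of that word is
$\psi^{-1}(h_0)$. So the algorithm goes once backwards around $F$ and
records $(n(F),\#F-n(F))$.
\end{proof}

\subsection{Previous results}

We quote two results. The first is \cite[Theorem A]{AG}, and is used only
for the ``only if'' part of Theorem II.

\begin{thmA}
Derived equivalent gentle algebras have the same invariant $\phi$.
\end{thmA}

The second is due to Keller \cite[Sections 4.2 and 6.1]{Ke}. For a dg
algebra $\Lambda$, let $D(\Lambda)$ be the derived category of right dg
$\Lambda$-modules. All equivalences are $\kk$-linear and triangulated.

\begin{thmK}
{\rm(a)} A quasi-isomorphism of dg algebras induces an equivalence of
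their derived categories.

{\rm(b)} Let $M$ be a dg module obtained from direct summands of
$\Lambda$ by finitely many shifts, direct sums and mapping cones. If the
thick subcategory of $D(\Lambda)$ generated by $M$ contains $\Lambda$,
then $D(\Lambda)\simeq D(\cE)$, where $\cE$ is the dg endomorphism
algebra of $M$.
\end{thmK}

For finite-dimensional algebras, $D(A)\simeq D(B)$ implies
$D^b(A)\simeq D^b(B)$. Indeed, the complexes with finite-dimensional
total cohomology are the objects $X$ such that
$\bigoplus_i\operatorname{Hom}(P,X[i])$ is finite-dimensional for every
compact $P$. So they are preserved, and $\kk$-duality passes from right
to left modules.

\section{Normal forms}\label{normal}

An array is a \emph{star} with \emph{root} $R$ if $R$ is one of its words
and every other word consists of one entry, whose partner lies in $R$.
These partners are the \emph{leaves}. The other entries of $R$ form
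$c(H)$ pairs. A \emph{block} is a segment $a\,L\,\bar a$ of the root, where
$L$ is a possibly empty sequence of leaves.

Consider a star whose root is a sequence of leaves followed by blocks:
\begin{equation}\label{root}
L_0\;\;a_1L_1\bar a_1\;\;a_2L_2\bar a_2\;\cdots\;a_cL_c\bar a_c .
\end{equation}
For a leaf $\ell$ we have $\psi(\bar\ell)=\ell$. Following $\psi$, we
find that the faces are
\[
F_0=\{\bar a_1,\dots,\bar a_c\}\cup L_0\cup\bar L_0,\qquad
F_i=\{a_i\}\cup L_i\cup\bar L_i\quad(1\le i\le c),
\]
where $\bar L_i$ is the set of partners of the entries of $L_i$. The last
entry of the root lies in $F_0$, and for $1\le i\le c$ we have
\begin{equation}\label{types}
n(F_0)=\#L_0+1,\qquad n(F_i)=\#L_i,\qquad
m(F_i)=\#L_i+1+d(a_i)-d(\bar a_i).
\end{equation}

\begin{definition}
Let $\phi=((n_0,m_0),\dots,(n_c,m_c))$ be a sequence of pairs of integers
with $n_0\ge1$ and all $n_i\geq0$. The \emph{normal form} $N(\phi)$ is
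the star with root \eqref{root} in which
\[
\#L_0=n_0-1,\qquad \#L_i=n_i,\qquad d(a_i)=m_i-n_i-1\qquad(1\le i\le c),
\]
and all other entries have degree $0$. We exclude the case $c=0$,
$n_0=1$, in which the root would be empty.
\end{definition}

\section{Elementary transformations in terms of threads}\label{transf}

\begin{definition}
The \emph{elementary transformations} of an array are the following.
\begin{enumerate}
\item[(T1)] Add one integer to the degrees of all entries of a word.
\item[(T2)] Add one integer to the degrees of both entries of a pair.
\item[(T3)] Suppose that $b$ immediately follows $a$ in a word, that
$b\ne\bar a$, and that $d(b)=d(a)+1$. Remove $a$, insert it immediately
after $\bar b$, and give it the degree $d(\bar b)$. Its partner is still
$\bar a$. We call this a \emph{slide}.
\end{enumerate}
We write $H\sim H'$ if $H'$ is obtained from $H$, up to renaming entries,
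by a sequence of these transformations and their inverses.
\end{definition}

A slide moves one end of the edge $\{a,\bar a\}$ along the edge
$\{b,\bar b\}$. So the graph stays connected, $c(H)$ is unchanged, and
each word keeps its identity. The condition on degrees can always be met
by applying (T2) to $\{a,\bar a\}$. The same holds for the condition
$d(a)=d(\bar b)$ needed to undo a slide. Thus, whenever $a$ and $b$
belong to different pairs, we may pass in either direction between
\begin{equation}\label{rule}
(\cdots a\,b\cdots,\ \cdots\bar b\cdots)\qquad\text{and}\qquad
(\cdots b\cdots,\ \cdots\bar b\,a\cdots),
\end{equation}
letting the degrees change as they must. The two places shown may lie in
the same word.

\begin{theorem}\label{equiv}
If $H\sim H'$, then $D(\Lambda(H))\simeq D(\Lambda(H'))$.
\end{theorem}

This is proved in the Appendix. We will not have to follow the degrees
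through the reduction, because the faces keep track of them.

\begin{lemma}\label{faces}
An elementary transformation induces a bijection of faces which preserves
types. Every entry stays in its face, except possibly $\bar b$ in a
slide. For each word, the face containing its last entry is the same
before and after.
\end{lemma}

\begin{proof}
The transformations (T1) and (T2) do not change $\psi$, and (T2) does not
change any weight. As $h$ runs through a face $F$, the entries $\bar h$
and $\nu(h)$ run through the same set. Hence
$w(F)=\sum_{h\in F}(1+d(h)-d(\nu(h)))$, which is unchanged by (T1).

Consider a slide, and mark the new data with a prime. We have
$\psi(a)=\bar b$. Put $x=\nu^{-1}(a)$ and $y=\psi(\bar b)$. If
$x\neq\bar b$, then $\psi$ and $\psi'$ differ only as follows:
\[
\psi\colon\ a\mapsto\bar b\mapsto y,\quad x\mapsto\bar a;\qquad\qquad
\psi'\colon\ a\mapsto y,\quad x\mapsto\bar b\mapsto\bar a .
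\]
If $x=\bar b$, then $\psi'=\psi$ and $a\mapsto\bar b\mapsto\bar a$. In
both cases $\bar b$ passes from the face of $a$ to the face of $\bar a$,
which may be the same face, and nothing else moves.

From $d(b)=d(a)+1$ and $d'(a)=d(\bar b)$ we get
\[
w'(a)=w(a)+w(\bar b),\qquad w'(\bar a)=w(\bar a)-w(\bar b),
\]
and the other weights are unchanged. This compensates for the move of
$\bar b$, so each face keeps its weight. Finally, the last entry of a word
changes only if it was $\bar b$. It is then replaced by $a$, which lies
in the face that contained $\bar b$. So each face keeps its number $n$,
and the last assertion holds.
\end{proof}

\section{Reduction of an array to its normal form}\label{reduction}

\subsection{Collecting the entries in one word}

\begin{lemma}\label{star}
Let $R$ be a word of an array $H$. Then $H\sim H'$ for a star $H'$ whose
root is the word corresponding to $R$.
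\end{lemma}

\begin{proof}
Suppose that a word other than $R$ has at least two entries, and that one
of them, $b$, has its partner in $R$. Let $a$ be a neighbour of $b$ in
that word. By \eqref{rule}, read in one direction or the other, we can
move $a$ next to $\bar b$. This makes $R$ longer, so it can be repeated
only finitely often. At the end, every other word joined to $R$ by a pair
has a single entry. By connectedness there are no further words.
\end{proof}

\begin{lemma}\label{count}
{\rm(a)} An array $H$ has $c(H)+1-2g$ faces, for some integer $g\ge0$.

{\rm(b)} If $H$ is a star with $c(H)+1$ faces, its root contains no
entries with $a<b<\bar a<\bar b$.
\end{lemma}

\begin{proof}
We obtain $\psi$ by multiplying $\nu$ on the left by the transpositions
$(h\ \bar h)$ of all pairs, in any order. Each multiplication merges two
cycles if $h$ and $\bar h$ lie in different cycles. Otherwise it splits
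their cycle at $h$ and $\bar h$. The cycles of $\nu$ are the words. Use
first the pairs of a spanning tree of the graph of $H$: they merge all
the words into one cycle. Each of the remaining $c(H)$ pairs changes the
number of cycles by $\pm1$. This proves (a), with $g$ the number of
remaining pairs which merge.

For a star, the spanning tree consists of the pairs containing a leaf,
and the single cycle contains the entries of the root in their cyclic
order. If $a<b<\bar a<\bar b$, use $(a\ \bar a)$ next. It separates $b$
from $\bar b$, so $(b\ \bar b)$ then merges two cycles, and $g\geq1$.
\end{proof}

\subsection{Sorting the root}

\begin{proposition}\label{nf}
Let $H$ be an array with $c+1$ faces, where $c=c(H)$. List their types as
$\phi=((n_0,m_0),\dots,(n_c,m_c))$, in any order such that $n_0\geq1$.
Then $H\sim N(\phi)$.
\end{proposition}

\begin{proof}
Choose a word whose last entry lies in a face of type $(n_0,m_0)$. By
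Lemma \ref{star} we may assume that $H$ is a star with this word as root.
By Lemma \ref{faces}, at every stage the list of types is unchanged, and
the last entry of the root lies in a face of type $(n_0,m_0)$.

If a block is followed by an entry $y$, then \eqref{rule} allows the
change
\begin{equation}\label{hop}
a\,L\,\bar a\;y\ \longmapsto\ y\;a\,L\,\bar a .
\end{equation}
So any block can be moved to the right end of the root, without altering
the order of the other entries. The array remains a star, and by Lemma
\ref{faces} no entry other than $\bar a$ changes its face.

Write the root as a segment $U$ followed by blocks; at first $U$ is the
whole root. If $U$ does not consist of leaves, choose $a<\bar a$ in $U$
with as few entries between them as possible. An entry between them which
is not a leaf would have its partner between them too, by Lemma
\ref{count}(b), and this contradicts the choice of $a$. So $a$ and
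$\bar a$ delimit a block. Move it to the right end, which shortens $U$.
After $c$ such steps the root has the form \eqref{root}.

The face $F_0$ contains the last entry of the root, so it has type
$(n_0,m_0)$. By \eqref{hop} we can put the blocks in any order, and the
first entry of each block stays in its face. So we may assume that $F_i$
has type $(n_i,m_i)$ for all $i$. Use (T2) to give degree $0$ to the
leaves and to $\bar a_1,\dots,\bar a_c$. Then use (T1) to give degree $0$
to the partners of the leaves. Now \eqref{types} says that the array is
$N(\phi)$.
\end{proof}

\begin{example}
The words $x_1x_2x_3x_4$, $\bar x_1\bar x_2$, $\bar x_3\bar x_4$ describe
a gentle algebra with two cycles and invariant
$\phi=((1,3),(1,1),(1,1))$. Lower by $1$ the degrees of the pairs of $x_1$
and $x_3$. Then slide $\bar x_1$ to the place after $x_2$, and $\bar x_3$
to the place after $x_4$. The result is the star with root
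$x_1x_2\bar x_1\,x_3x_4\bar x_3$, where $d(x_1)=d(x_3)=-1$ and all other
degrees are $0$. This is $N(\phi)$.
\end{example}

\section{Proof of the main result}\label{main}

Theorem I follows from Lemma \ref{phi} and Lemma \ref{count}(a) applied
to $H_A$.

We prove Theorem II. If $A$ and $B$ are derived equivalent, then
$\phi_A=\phi_B$ by Theorem A. Conversely, assume $\phi_A=\phi_B$. By
Lemma \ref{phi}, the arrays $H_A$ and $H_B$ have the same list of face
types. By \eqref{sum} we get $c(H_B)=c(H_A)=c(Q)$, so both arrays have
$c(Q)+1$ faces and Proposition \ref{nf} applies to them. Some face
contains a last entry, so the common list can be ordered as a sequence
$\phi$ with $n_0\geq1$. Then
\[
H_A\sim N(\phi)\sim H_B .
\]
Theorem \ref{equiv} gives $D(A)\simeq D(B)$, and hence
$D^b(A)\simeq D^b(B)$. \qed

\appendix
\section{The derived equivalences associated to the transformations}

We prove Theorem \ref{equiv}. Let $H'$ be obtained from $H$ by one
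elementary transformation, and put $\Lambda=\Lambda(H)$.

\subsection{Changes of degrees}

The transformation (T1) does not change the graded algebra. If (T2) adds
$s$ to $d(a)$ and $d(\bar a)$, then $\Lambda(H')$ is the dg endomorphism
algebra of $(1-e_a)\Lambda\oplus e_a\Lambda[-s]$, and Theorem K(b)
applies.

\subsection{Slides}

Let $a$ and $b$ be as in (T3). Then $E_{ba}\in e_b\Lambda e_a$ has degree
$1$. Consider the dg module
\[
M=\Lambda\oplus e_b\Lambda,\qquad\text{with differential }
(\lambda,\mu)\mapsto(0,E_{ba}\lambda).
\]
It is the direct sum of $(1-e_a)\Lambda$ and the cone of
$E_{ba}\colon e_a\Lambda[-1]\to e_b\Lambda$. Since $b\notin\{a,\bar a\}$,
the module $e_b\Lambda$ is a summand of $(1-e_a)\Lambda$. So the thick
subcategory generated by $M$ contains $e_a\Lambda$, and hence $\Lambda$.
By Theorem K(b), $D(\Lambda)\simeq D(\cE)$ for the dg endomorphism
algebra $\cE$ of $M$. By Theorem K(a), it remains to find
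quasi-isomorphisms of dg algebras
\[
\cE\ \supset\ \cS\ \longrightarrow\ \Lambda(H').
\]

\medskip\noindent\emph{A basis of $\cE$.}
As a graded algebra,
\[
\cE=\begin{pmatrix}\Lambda&\Lambda e_b\\ e_b\Lambda&e_b\Lambda e_b\end{pmatrix}
\subset\End_\kk(W),\qquad W=V\oplus e_bV .
\]
The space $W$ has basis $H\cup\{p,q\}$, where $p$ and $q$ are the copies
of $b$ and $\bar b$ in the second summand. Put $\bar p=q$. Extend the
relation $<$ to this basis by comparing $p$ as if it were $b$, and $q$ as
if it were $\bar b$. In particular $p$ and $b$ are incomparable, and so
are $q$ and $\bar b$. Then $\cE$ has the basis
\[
E_{gh}\ \ (h<g),\qquad e_h\ \ (\text{one for each pair}),\qquad
u=E_{pb}+E_{q\bar b},\qquad u'=E_{bp}+E_{\bar bq},
\]
and its differential is
\[
\partial X=E_{pa}X-(-1)^{\deg X}XE_{pa}.
\]

Since $b$ immediately follows $a$, we have $a<g$ if and only if
$g\in\{b,p\}$ or $p<g$. Likewise $h<p$ if and only if $h=a$ or $h<a$.
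So, after replacing $e_a$ by $e_a+e_p$, the basis falls into three
families:
\begin{enumerate}
\item[(I)] $E_{gp}$ and $E_{ga}$ for $p<g$;\quad $u'$ and $E_{ba}$;\quad
$e_p$ and $E_{pa}$.
\item[(II)] $E_{ah}$ and $E_{ph}$ for $h<a$.
\item[(III)] $E_{gh}$ for $h<g$ with $g,h\notin\{a,p\}$;\quad $u$;\quad
$e_a+e_p$;\quad the $e_h$ of the pairs other than $\{a,\bar a\}$ and
$\{p,q\}$.
\end{enumerate}
In (I) and (II), the differential sends the first member of each couple
to the second, up to sign:
\begin{equation}\label{couples}
\partial E_{gp}=\pm E_{ga},\qquad \partial u'=-E_{ba},\qquad
\partial e_p=-E_{pa},\qquad \partial E_{ah}=E_{ph}.
\end{equation}

\medskip\noindent\emph{The subalgebra $\cS$.}
Let $K\subset W$ be the span of $a$ and $p$, and put
\[
\cS=\{X\in\cE : X\text{ acts on }K\text{ as multiplication by a scalar}\}.
\]
This is a subalgebra. The elements of (II) and (III) vanish on $K$,
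except for $e_a+e_p$, which is the identity on $K$. The restrictions to
$K$ of the elements of (I) are distinct matrix units, none of them
$E_{aa}$. Hence (II) and (III) together are a basis of $\cS$, and $\cS$
is graded. Since $E_{pa}$ preserves $K$ and commutes there with scalars,
$\partial X$ vanishes on $K$ for every $X\in\cS$. Thus $\cS$ is a dg
subalgebra. The quotient $\cE/\cS$ has basis (I), so it is acyclic by
\eqref{couples}. Therefore the inclusion $\cS\subset\cE$ is a
quasi-isomorphism.

\medskip\noindent\emph{The map to $\Lambda(H')$.}
The action on $W/K$ is a homomorphism of graded algebras
$\rho\colon\cS\to\End_\kk(W/K)$. We have $\rho\partial=0$, because
$E_{pa}$ induces zero on $W/K$. The space $W/K$ has basis
$(H\setminus\{a\})\cup\{q\}$. We identify this set with $H'$, taking $q$
as the displaced entry: it has degree $d(\bar b)$, its partner in $H'$ is
$\bar a$, and it stands immediately after $\bar b$. The order of $H'$ is
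then the relation $<$ above, with the one additional inequality
$\bar b<q$.

The map $\rho$ kills (II). It sends the elements of (III) to
\[
E_{gh},\qquad E_{q\bar b},\qquad E_{\bar a\bar a}+E_{qq},\qquad e_h,
\]
respectively, and these are exactly the defining basis of $\Lambda(H')$.
So $\rho$ maps $\cS$ onto $\Lambda(H')$, and its kernel has basis (II).
The kernel is acyclic by \eqref{couples}. Hence $\rho$ is a
quasi-isomorphism, and Theorem \ref{equiv} is proved. \qed

\end{document}
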